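\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Kr}{Kr}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{A short proof of the cumulant formula for the\\
multivariate inverse Markov--Krein transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their free probability of type B$'$, Fujie and Hasebe expressed the
infinitesimal moments of principal minors as sums of free cumulants, each
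weighted by the number of blocks of a Kreweras complement. Their proofs in the
abstract setting rest on infinitesimal freeness and its cumulants. We derive the
formula from the ordinary moment-cumulant formula by one interchange of
summations, assuming neither traciality nor positivity. The same computation
treats other perturbations of the identity and shortens the analysis of products
of free variables.
\end{abstract}

\section{Introduction}

\subsection{Backgrounds}

Deleting the last row and column of a large unitarily invariant Hermitian matrix
does not change its limiting eigenvalue distribution $\mu$. The deletion is
visible only at the next order. Fujie and Hasebe \cite{FH22} proved that the
difference of the two eigenvalue counting measures approaches the inverse
Markov--Krein transform of $\mu$ (see Kerov \cite{K}), and they expressed the
moments of this transform through the free cumulants of $\mu$.

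Corrections of this order are the subject of free probability of type B
\cite{BGN} and of infinitesimal free probability \cite{FN}. Shlyakhtenko
\cite{S} applied these theories to finite rank perturbations. Collins, Hasebe
and Sakuma \cite{CHS} then isolated the resulting rule for mixed moments,
cyclic-monotone independence. On this basis Fujie and Hasebe \cite{FH} built
free probability of type B$'$ and proved the multivariate formula
\begin{equation}\label{eq:intro}
 \varphi'(pa_1pa_2p\cdots pa_np)
 =-\sum_{\pi\in\NC(n)}\abs{\Kr(\pi)}\,\kappa_\pi[a_1,\dots,a_n],
\end{equation}
where $p$ is an abstract projection of corank one \cite[Theorem 5.1]{FH}.

They describe three proofs. One uses Weingarten calculus and applies only to the
matrix model. The other two start from the theorem that $p$ is infinitesimally
free from the $a_j$ \cite[Proposition 3.1]{FH}. The proof in their main text
continues with F\'evrier and Nica's formula for the infinitesimal cumulants of a
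free compression. The proof in their appendix continues with the vanishing of
mixed infinitesimal cumulants on $\NC(2n+2)$ and a separate computation with the
infinitesimal cumulants of $p$.

Arizmendi, C\'ebron and Gilliers \cite{ACG} independently introduced a
multivariate inverse Markov--Krein transform for vector states. They expressed
it through Boolean cumulants and extended the free cumulant formula to it.
Recently Zazueta-Obeso \cite{Z} wrote this transform as an alternating sum of
moments over cyclic interval partitions, and also gave expansions in classical,
Boolean and free cumulants. It agrees with the negative of the left-hand side of
\eqref{eq:intro} for tracial $\varphi$, but not in general; see Remark
\ref{rem:order}.

\subsection{Overview of the main result and structure of the paper}

We prove \eqref{eq:intro} under exactly the hypotheses of \cite{FH}. The idea is
to regard the blocks of $\Kr(\pi)$ as the faces of the diagram of $\pi$. Write
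$p=1-q$ and expand. A word in the $a_j$ and $q$ sees precisely those partitions
$\pi$ for which all of its $q$'s lie in a single face. The signed contributions
of each face add up to $-1$, and this is the formula.

The proof is given in full in Subsection \ref{sec:proof}. Apart from
definitions, it uses only the moment-cumulant formula and the identity
$(1-1)^m=0$. It needs no infinitesimal freeness, no infinitesimal or Boolean
cumulants, no compression formula and no induction. Section \ref{sec:further}
contains consequences, on which the proof does not depend.

Several ingredients have precedents. Expanding over sets of cuts leads to the
cyclic interval partitions of \cite{ACG,Z}, which also occur in Mingo and
Tseng's work on infinitesimal idempotents \cite{MT}. Partitions with a marked
block of the Kreweras complement appear in \cite{BGN,ACG}. The same binomial
cancellation is used, for the cumulants of $p$, in \cite[Lemma A.1]{FH}. We claim
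no priority for these individual steps; the contribution is that they suffice,
in the nontracial setting of \cite{FH}, with no intermediate theory. We have
consulted only the opening sections of \cite{ACG,Z} and cannot exclude further
overlap with their later computations for vector states.

\subsection{Free cumulants and the Kreweras complement}

Let $\A$ be a unital complex algebra and $\varphi\colon\A\to\C$ a linear
functional with $\varphi(1)=1$. We write $[n]=\{1,\dots,n\}$ and
$(i,j]=\{i+1,\dots,j\}$. The set $\NC(n)$ of noncrossing partitions of $[n]$ is
ordered by refinement.

For $\sigma\in\NC(n)$, let $\varphi_\sigma[a_1,\dots,a_n]$ be the product of the
numbers $\varphi(a_{i_1}\cdots a_{i_k})$ over the blocks $\{i_1<\dots<i_k\}$ of
$\sigma$. The \emph{free cumulants} $\kappa_\pi$ are defined by the
moment-cumulant formula \cite[Lecture 11]{NS}
\begin{equation}\label{eq:mc}
 \varphi_\sigma=\sum_{\pi\in\NC(n),\ \pi\le\sigma}\kappa_\pi,
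 \qquad \sigma\in\NC(n).
\end{equation}

The \emph{Kreweras complement} $\Kr(\pi)$ is the largest partition $\rho$ of
$\{\bar1,\dots,\bar n\}\cong[n]$ such that $\pi\cup\rho$ is noncrossing on
$1<\bar1<\dots<n<\bar n$ \cite[Lecture 9]{NS}. By maximality, $\bar i$ and
$\bar j$ share a block of $\Kr(\pi)$ exactly when no block of $\pi$ crosses the
pair $\{\bar i,\bar j\}$. In other words, for $1\le i<j\le n$,
\begin{equation}\label{eq:Kr}
 i,j\text{ share a block of }\Kr(\pi)
 \iff (i,j]\text{ is a union of blocks of }\pi .
\end{equation}

\subsection{Type B$'$ spaces and cyclic-antimonotone independence}

\begin{definition}[{\cite[Section 2]{FH}}]
Let $\F$ be an algebra carrying an $\A$-bimodule structure compatible with its
product, and let $\Phi\colon\F\to\C$ be linear. Then $(\A,\varphi,\F,\Phi)$ is a
\emph{noncommutative probability space of type B$\,'$}. On $\B:=\A\oplus\F$ one
sets
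\[
 (a+f)(b+g):=ab+(ag+fb+fg),\qquad
 \varphi(a+f):=\varphi(a),\qquad \varphi'(a+f):=\Phi(f).
\]
For a subalgebra $\F_1\subseteq\F$, the pair $(\A,\F_1)$ is
\emph{cyclic-antimonotone independent} if
\begin{equation}\label{eq:cm}
 \Phi(x_0f_1x_1\cdots f_kx_k)
 =\varphi(x_0x_k)\,\varphi(x_1)\cdots\varphi(x_{k-1})\,\Phi(f_1\cdots f_k)
\end{equation}
for all $k\ge1$, $x_0,\dots,x_k\in\A$ and $f_1,\dots,f_k\in\F_1$.
\end{definition}

\section{The multivariate inverse Markov--Krein transform}

\subsection{The main result}

From now on $(\A,\varphi,\F,\Phi)$ is a space of type B$'$, and $q\in\F$ is an
idempotent with $\Phi(q)=1$ such that $(\A,\C q)$ is cyclic-antimonotone
independent. Put $p:=1-q$ and $\tilde a:=pap$ for $a\in\A$. In the matrix model
$q$ is the limit of $\mathrm{diag}(0,\dots,0,1)$, so $\tilde a$ represents a
principal minor.

\begin{theorem}[{\cite[Theorem 5.1]{FH}}]\label{thm:main}
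For all $n\ge1$ and $a_1,\dots,a_n\in\A$,
\[
 \varphi'(\tilde a_1\cdots\tilde a_n)
 =-\sum_{\pi\in\NC(n)}\abs{\Kr(\pi)}\,\kappa_\pi[a_1,\dots,a_n].
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We omit the arguments $[a_1,\dots,a_n]$. Number the \emph{gaps} of the word
$a_1\cdots a_n$ by $0,1,\dots,n$, so that gap $j$ has $j$ letters to its left.

Given $\pi\in\NC(n)$, call two gaps $i\le j$ equivalent if $(i,j]$ is a
(possibly empty) union of blocks of $\pi$. This relation is transitive, because
unions of blocks are closed under symmetric difference. Call its classes the
\emph{faces} of $\pi$. By \eqref{eq:Kr} they are the blocks of $\Kr(\pi)$, with
$0$ added to the block of $n$. So $\pi$ has $\abs{\Kr(\pi)}$ faces.

For a nonempty set of gaps $S=\{s_1<\dots<s_k\}$, let $w_S\in\F$ be the word
$a_1\cdots a_n$ with $q$ inserted in each gap of $S$. Let $\sigma_S\in\NC(n)$
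consist of the intervals $(s_1,s_2],\dots,(s_{k-1},s_k]$ and, if it is nonempty,
the remaining set $[n]\setminus(s_1,s_k]$. Then $\pi\le\sigma_S$ if and only if
each of these intervals is a union of blocks of $\pi$, that is, if and only if
$S$ lies in one face of $\pi$. Hence \eqref{eq:cm}, with $\Phi(q^k)=1$, and
\eqref{eq:mc} give
\begin{equation}\label{eq:word}
 \Phi(w_S)=\varphi_{\sigma_S}
 =\sum_{\pi\,:\ S\text{ lies in a face of }\pi}\kappa_\pi .
\end{equation}

Since $p^2=p$, the product $\tilde a_1\cdots\tilde a_n$ is the word
$a_1\cdots a_n$ with $1-q$ in every gap. Expand it, and note that $\varphi'$
vanishes on the term without $q$:
\[
 \varphi'(\tilde a_1\cdots\tilde a_n)
 =\sum_{S\ne\emptyset}(-1)^{\abs S}\Phi(w_S)
 =\sum_{\pi\in\NC(n)}\kappa_\pi
   \sum_{W\text{ face of }\pi}\ \sum_{\emptyset\ne S\subseteq W}(-1)^{\abs S}.
\]
The innermost sum is $(1-1)^{\abs W}-1=-1$, and there are $\abs{\Kr(\pi)}$
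faces. \qed

\begin{remark}\label{rem:order}
Traciality is not needed, because the factor $\varphi(x_0x_k)$ in \eqref{eq:cm}
lists the letters of $[n]\setminus(s_1,s_k]$ in increasing order, just as
$\varphi_{\sigma_S}$ does. The vector state model of \cite{ACG,Z} has
$\varphi(x_kx_0)$ instead. For $n=2$ its transform is
$\varphi(a_1a_2)+\varphi(a_2a_1)-\varphi(a_1)\varphi(a_2)$, whereas
$-\varphi'(\tilde a_1\tilde a_2)=2\varphi(a_1a_2)-\varphi(a_1)\varphi(a_2)$.
\end{remark}

\section{Other perturbations and products of free variables}\label{sec:further}

The proof above did not need the same element in every gap. The following
extension could also be deduced from \cite[Proposition 3.1]{FH} and the formulas
for alternating products in \cite[Section 5]{FN}, but it is immediate from
\eqref{eq:word}.

\begin{proposition}\label{prop:general}
Let $(\A,\F_1)$ be cyclic-antimonotone independent. Take $a_1,\dots,a_n\in\A$
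and $c_j=1+f_j$ with $f_0,\dots,f_n\in\F_1$. Then
\[
 \varphi'(c_0a_1c_1\cdots a_nc_n)
 =\sum_{\pi\in\NC(n)}\kappa_\pi[a_1,\dots,a_n]
  \sum_{W\text{ face of }\pi}\varphi'\Bigl(\prod_{j\in W}c_j\Bigr),
\]
where the product is taken in increasing order of $j$.
\end{proposition}

\begin{proof}
Expand every $c_j$. By \eqref{eq:cm} on the left, and by the second equality in
\eqref{eq:word} on the right, both sides equal
$\sum_{S\neq\emptyset}\Phi(f_{s_1}\cdots f_{s_k})\,\varphi_{\sigma_S}$.
\end{proof}

In particular, suppose that $p$ is inserted in some of the gaps and $1$ in the
others. Then the coefficient of $-\kappa_\pi$ is \emph{the number of faces of
$\pi$ that contain a copy of $p$}. This yields the identity behind the result of
Fujie and Hasebe on free multiplicative convolution. Their proof uses relative
Kreweras complements \cite[Proposition 5.6 and Lemma 5.7]{FH}.

\begin{corollary}\label{cor:product}
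Let $\A_1,\A_2$ be free unital subalgebras of $(\A,\varphi)$. For
$a_1,\dots,a_n\in\A_1$ and $b_1,\dots,b_n\in\A_2$,
\[
 \varphi'\bigl(\widetilde{a_1b_1}\cdots\widetilde{a_nb_n}\bigr)
 =\varphi'\bigl(\tilde a_1\tilde b_1\cdots\tilde a_n\tilde b_n\bigr).
\]
\end{corollary}

\begin{proof}
The word $a_1b_1\cdots a_nb_n$ carries $p$ in its even gaps on the left-hand
side, and in all its gaps on the right-hand side. Mixed free cumulants of free
subalgebras vanish \cite[Theorem 11.16]{NS}. So only those $\pi\in\NC(2n)$
contribute in which each block consists of numbers of one parity. It suffices to
show that every face $W$ of such a $\pi$ contains an even gap.

Let $i=\min W$. We may assume $i\ge1$; let $V$ be the block of $\pi$ containing
$i$. If $i=\max V$, then $(\min V-1,i]$ is a union of blocks because $\pi$ is
noncrossing, and this contradicts the minimality of $i$. So $V$ has a next
element $l>i$. The interval $(i,l-1]$ is a union of blocks, hence $l-1\in W$.
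As $i\equiv l\pmod 2$, one of $i$ and $l-1$ is even.
\end{proof}

\begin{remark}
The faces also explain why the analogous statement fails for anticommutators, as
observed in \cite[Subsection 5.1]{FH}. For the word $abba$, the partition
$\{\{1,4\},\{2,3\}\}$ has the faces $\{0,4\}$, $\{1,3\}$ and $\{2\}$. The face
$\{1,3\}$ has no even gap, so it is counted for
$\tilde a\tilde b\tilde b\tilde a$ but not for $\widetilde{ab}\,\widetilde{ba}$.
\end{remark}

Finally, the compression formula that is the input of the main proof in
\cite{FH} can now be obtained as an output. Equip $p\B p$ with $\psi:=\varphi$
and $\psi':=\varphi+\varphi'$. Its free cumulants $\underline\kappa_n$ and
infinitesimal free cumulants $\underline\kappa'_n$ are determined recursively by
\[
 (\psi+\varepsilon\psi')(y_1\cdots y_n)
 =\sum_{\pi\in\NC(n)}\prod_{V\in\pi}
 \bigl(\underline\kappa_{\abs V}+\varepsilon\underline\kappa'_{\abs V}\bigr)
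 [y_j:j\in V],\qquad \varepsilon^2=0 .
\]

\begin{corollary}
For all $a_1,\dots,a_n\in\A$ we have
$\underline\kappa_n[\tilde a_1,\dots,\tilde a_n]=\kappa_n[a_1,\dots,a_n]$ and
$\underline\kappa'_n[\tilde a_1,\dots,\tilde a_n]=(1-n)\,\kappa_n[a_1,\dots,a_n]$.
\end{corollary}

\begin{proof}
The relation $\abs\pi+\abs{\Kr(\pi)}=n+1$ \cite[Lecture 9]{NS} gives
$1-\abs{\Kr(\pi)}=\sum_{V\in\pi}(1-\abs V)$. Since
$\varphi(\tilde a_1\cdots\tilde a_n)=\varphi(a_1\cdots a_n)$, Theorem
\ref{thm:main} shows that
\[
 (\psi+\varepsilon\psi')(\tilde a_1\cdots\tilde a_n)
 =\sum_{\pi\in\NC(n)}\prod_{V\in\pi}
 \bigl(1+\varepsilon(1-\abs V)\bigr)\,\kappa_{\abs V}[a_j:j\in V].
\]
The claim follows because the recursion has a unique solution.
\end{proof}

\end{document}
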